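# Non-potential versions of quadrirational bond systems: the classification of face substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all rational substitutions, supported on one face, that turn the bond systems $F_I$–$F_V$ or the bond system of Hirota's KdV equation into a reversible quad equation or a reversible pair of six point equations. The substitution may have any degree, need not be an invariant, and may change from face to face. Every six point pair obtained in this way is compatible and birationally equivalent to its bond system. The systems $F_I$–$F_{IV}$ each have uncountably many such pairs, and $F_V$ has none. We write down a pair for $F_I$, and a family of pairs for Hirota's system that depends on an arbitrary solution. Finally, we give a normal form for all compatible pairs that are multilinear in the corners.

**Keywords:** discrete integrable systems, difference substitutions, quadrirational maps, six point equations

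## 1 Introduction

Our aim is to decide which functions of the bond variables on one face obey a single-valued scalar recurrence. Bond systems arise from quad equations by passing to invariants of a symmetry [3]. The main examples are the quadrirational maps $F_I$–$F_V$ of Adler, Bobenko and Suris [2].

Kassotakis and Nieszporski [1] rewrote these systems, and the bond system of Hirota's KdV equation, in terms of invariants with separated variables. They obtained two known quad equations and four compatible pairs of six point equations, which they called non-potential versions. None of these comes from the most general system $F_I$. They also raised the problem of classifying six point equations. Further separated invariants were found in [4]. The prototype of a six point pair is the bilinear KdV system [5], and Xenitidis [6] studied consistent systems on such stencils by means of their symmetries. We know of no earlier classification of the substitutions themselves.

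We obtain the following results.

1. A necessary and sufficient condition for an arbitrary rational face substitution to give a quad equation or a six point pair (Theorem 1).
2. Compatibility of all these pairs, and their birational equivalence with the bond system.
3. The full list for $F_I$–$F_V$ (Theorem 2). The cases found in [1] are exactly those that use the same function on all faces.
4. A six point pair for $F_I$, of which the $F_{II}$ pair of [1] is a limit.
5. A pair for every finite nonvanishing solution of Hirota's system, and the full autonomous list for that system (Theorem 3).
6. A normal form for arbitrary compatible pairs (Proposition 3).

To see the mechanism, take $F_{IV}$ and $H=u/v$. The four edge variables of a face satisfy
$$u=Hv,\qquad V=HU,\qquad U=v+\frac{p-q}{H-1},\qquad V=u+\frac{(p-q)H}{H-1}.$$
For given $H$ these relations are affine. Going round a vertex therefore gives a linear equation for an edge variable in terms of four values of $H$. An edge has two ends, and equating the two expressions gives a six point equation. For $F_I$ the same $H$ leads to Möbius maps with no common fixed point, and so to a quadratic equation. We shall show that every six point pair obtained by a face substitution arises as in the first case.

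Sections 2 and 3 are preparatory. The criterion is proved in Section 4 and applied in Section 5. Section 6 concerns general pairs.

## 2 The $\mathbb Z^2$ lattice, bond systems and notation

A face is labelled by its lower left vertex $(m,n)$. The shifts in $m$ and $n$ are denoted by $T_1,T_2$, or by the subscripts $1,2$. A face carries the variables $u$ (bottom), $v$ (left), $U=u_2$ (top) and $V=v_1$ (right). The parameter $p$ depends on $m$ only and $q$ on $n$ only, and $k=p-q$ never vanishes.

Table 1 gives the systems $F_I$–$F_V$. Solving its relations for $U,V$ returns the formulas in [1]. We assume $p,q\ne0$ for $F_I$–$F_{III}$, and also $p,q\neq1$ for $F_I$. The last column is explained in Section 3.

**Table 1.** The $F$-list.

| | First relation | Second relation | $\Delta$ |
|---|---|---|---|
| $F_I$ | $uU/p=vV/q$ | $\frac{(u-1)(U-1)}{p-1}=\frac{(v-1)(V-1)}{q-1}$ | $[0]+[1]+[*]+[\infty]$ |
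| $F_{II}$ | $puU=qvV$ | $p(u+U-1)=q(v+V-1)$ | $[0]+[1]+2[\infty]$ |
| $F_{III}$ | $puU=qvV$ | $p(u+U)=q(v+V)$ | $2[0]+2[\infty]$ |
| $F_{IV}$ | $uU=vV$ | $u+U+p=v+V+q$ | $[0]+3[\infty]$ |
| $F_V$ | $uU-p=vV-q$ | $u+U=v+V$ | $4[\infty]$ |

Each system is invariant under $u\leftrightarrow U$, under $v\leftrightarrow V$, and under $(u,U,p)\leftrightarrow(v,V,q)$.

Hirota's bond system and its inverse are
$$U+k_2=\frac{v(u+k_1)}{u},\quad V-k_1=\frac{u(v-k_2)}{v};\qquad u+k_1=\frac{V(U+k_2)}{U},\quad v-k_2=\frac{U(V-k_1)}{V}.\tag{1}$$
The substitution $u=KK_1$, $v=KK_2$ turns it into Hirota's KdV equation $K_{12}-K=k_1/K_1-k_2/K_2$ [8].

All six systems are quadrirational: any two adjacent edge variables are birational coordinates on a face. Hence, on a rectangular block of faces, the variables along one horizontal and one vertical line are birational coordinates on the space of solutions. We work with rational functions over $\mathbb C$ on these spaces.

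A *face substitution* is a choice of a rational function $H=h_f(u,v)$ on each face $f$, which is not a function of just one of $u,v,U,V$. Two substitutions are *equivalent* if they differ by a Möbius transformation of $H$ on each face.

**Definition.** A face substitution is of *quad type* if, around every vertex, each of $H,H_{12}$ is a rational function of the other three of $H,H_1,H_2,H_{12}$.

It is of *six point type* if these four values are algebraically independent around every vertex, and the following holds everywhere.

**(R)** Each of $H,H_{112}$ is a rational function of the other five of $H,H_1,H_{11},H_2,H_{12},H_{112}$. Each of $H,H_{122}$ is a rational function of the other five of $H,H_2,H_{22},H_1,H_{12},H_{122}$.

We denote the two relations in (R) by $Q_E$ and $Q_N$. Condition (R) asks only for solvability in two opposite corners, whereas [1] asks for multilinearity in all four. Substitutions of quad type also satisfy (R).

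## 3 Functions that are bilinear at every corner

Let $y,y'$ be the edge variables at a corner of a face. A function $h$ is *bilinear* there if it has degree one in each of $y,y'$. It is *admissible* if it is bilinear at all four corners.

The level curves $h=H$ of a bilinear function are graphs $y'=\Phi(H)y$ of Möbius maps, and the matrix $\Phi(H)$ is linear in $H$. This pencil of curves has two base points, counted with multiplicity. A point $(z,z')$ is a base point if and only if $\Phi(H)z=z'$ for all $H$. Distinct base points differ in both coordinates.

If $(\infty,\infty)$ is a base point, the level curves form a pencil of straight lines
$$y'=\alpha(H)y+\beta(H).\tag{2}$$
Here $\alpha,\beta$ are fractional-linear with a common denominator, and $\alpha$ is constant exactly when the base point is double.

### 3.1 The $F$-list

Table 1 expresses $v+V$ and $vV$ as invertible affine functions of $u+U$ and $uU$. Substituting them in $v^2-(v+V)v+vV=0$ gives
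$$a(v)\,uU+b(v)(u+U)+c(v)=0,\tag{3}$$
where $a,b,c$ form a basis of the polynomials of degree at most two. They are listed in Table 2.

**Table 2.** The coefficients of (3).

| | $a$ | $b$ | $c$ | $b^2-ac$ |
|---|---|---|---|---|
| $F_I$ | $q(p-1)-kv$ | $p(1-q)v$ | $pv((p-1)v-k)$ | $kp(p-1)v(v-1)(v-q)$ |
| $F_{II}$ | $p$ | $-pv$ | $qv^2+kv$ | $kpv(v-1)$ |
| $F_{III}$ | $p$ | $-pv$ | $qv^2$ | $kpv^2$ |
| $F_{IV}$ | $1$ | $-v$ | $v^2-kv$ | $kv$ |
| $F_V$ | $1$ | $-v$ | $v^2-k$ | $k$ |

In homogeneous coordinates, (3) says that $\mathbf U\propto M(v)\mathbf u$, where
$$M=\begin{pmatrix}-b&-c\\ a&b\end{pmatrix},\qquad M^2=(b^2-ac)I.$$
Let $\Delta$ be the divisor of $b^2-ac$, regarded as a quartic. The equation $M(v)\mathbf u=0$ defines the scheme $\Sigma$ of singular points of the map, whose role goes back to [2]. Since $M$ vanishes nowhere, $\Sigma$ projects isomorphically onto $\Delta$.

The points of $\Sigma$ are among $(0,0)$, $(1,1)$, $(p,q)$, $(\infty,\infty)$, which we label $0,1,*,\infty$. At a multiple point $\Sigma$ is tangent to $u=v$, except at $\infty$ for $F_{II}$ and $F_{III}$, where it is tangent to $pu=qv$.

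Each effective divisor $P\le\Delta$ of degree two determines a subscheme of $\Sigma$ of length two. The bilinear forms vanishing on it make up a pencil, which defines a function $h_P$. For two distinct points $s=(s_u,s_v)$ and $t=(t_u,t_v)$,
$$h_{[s]+[t]}=\frac{(u-s_u)(v-t_v)}{(u-t_u)(v-s_v)},$$
with the factors containing $\infty$ omitted. For double points,
$$h_{2[\infty]}=pu-qv\ \ (F_{II},F_{III}),\qquad h_{2[\infty]}=u-v\ \ (F_{IV},F_V),\qquad h_{2[0]}=\frac1u-\frac1v\ \ (F_{III}).\tag{4}$$

**Proposition 1.** *For the $F$-list, the admissible functions are the Möbius transforms of the $h_P$. Written in the variables of a corner, $h_P$ is equivalent to $h_P$ at the corners $(u,v)$ and $(U,V)$, and to $h_{\Delta-P}$ at the corners $(u,V)$ and $(U,v)$.*

*Proof.* Let $h$ be bilinear in $(u,v)$. Parametrise a generic level curve $\Gamma$ by $v$, so that $\mathbf u(v)$ is linear. Write
$$M(v)\mathbf u(v)=g(v)\mathbf U(v),$$
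where the components of $\mathbf U$ are coprime. The divisor of $g$ is the projection of $\Gamma\cap\Sigma$.

The degree of $U$ on $\Gamma$ is $3-\deg g$. It equals the degree of $h$ along $U=\mathrm{const}$, since both are the degree of the map $(h,U)$. So $h$ is bilinear at $(U,v)$ if and only if $\Gamma\cap\Sigma$ has length two.

Now $\Sigma$ has finitely many subschemes, so $\Gamma\cap\Sigma$ does not depend on the generic $\Gamma$. It therefore lies in the base scheme of the pencil, which has length two. Thus the condition says that $h$ is equivalent to some $h_P$.

In that case $M\mathbf U=g^{-1}(b^2-ac)\,\mathbf u$. The system has the same form at the corner $(U,v)$, so the divisor there is $\Delta-P$. The symmetry $(u,U,p)\leftrightarrow(v,V,q)$ preserves each pencil and gives the same statement at $(u,V)$. One more step gives it at $(U,V)$. ∎

### 3.2 Hirota's system

Take homogeneous coordinates $[\xi:\eta:\zeta]$ and put $\zeta'=\zeta+k_1\xi-k_2\eta$. Then (1) is parametrised by
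$$u=\zeta/\xi,\qquad v=\zeta/\eta,\qquad U=\zeta'/\eta,\qquad V=\zeta'/\xi .$$
So the edge variables are the projections of a plane from four centres, no three of which are collinear.

**Proposition 2.** *For Hirota's system, the level curves of an admissible function are either the lines through a point $O$ other than the centres, or the conics through the four centres. All these pencils are admissible, and their base points are given in Table 3.*

**Table 3.** Base points for Hirota's system.

| Corner | Lines through $O$ | Conics |
|---|---|---|
| $(u,v)$ | $(0,0)$ and the image of $O$ | $(-k_1,\infty),\ (\infty,k_2)$ |
| $(u,V)$ | $(\infty,\infty)$ and the image of $O$ | $(0,k_1),\ (-k_1,0)$ |
| $(U,v)$ | $(\infty,\infty)$ and the image of $O$ | $(-k_2,0),\ (0,k_2)$ |
| $(U,V)$ | $(0,0)$ and the image of $O$ | $(-k_2,\infty),\ (\infty,k_1)$ |

*Proof.* Admissibility means that a generic level curve, of degree $\nu$ say, has multiplicity $\nu-1$ at every centre. Intersecting it with a line through two centres gives $2(\nu-1)\le\nu$, so $\nu\le2$.

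The two projections at a corner contract the line that joins their centres. For a pencil of lines, the base points are the images of this line and of $O$. For the conics, they are the images of the other two centres. ∎

## 4 Bond systems in terms of a face variable

### 4.1 The criterion

Fix a vertex, with admissible functions on its four faces. Number its edges $y_1,\dots,y_4$ and the face values $H^{(1)},\dots,H^{(4)}$ cyclically, so that
$$y_{i+1}=\Phi_i(H^{(i)})\,y_i .$$
In this section the subscript $i$ is an index modulo 4, not a shift.

A *cycle* is a quadruple $(z_1,\dots,z_4)$ such that each $(z_i,z_{i+1})$ is a base point of the $i$-th pencil. If there is a cycle, we move it to infinity, and the four relations take the form (2). We define the *index* $d$ of the vertex as follows:

- $d=0$ if there is no cycle;
- $d=2$ if there are two cycles, or one cycle with $\alpha_1\alpha_2\alpha_3\alpha_4\equiv1$;
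- $d=1$ otherwise.

**Theorem 1.** *Consider a face substitution for one of the systems $F_I$–$F_V$ or (1).*

*(i) It is of quad type if and only if every $h_f$ is admissible and every vertex has index 2.*

*(ii) It is of six point type if and only if every $h_f$ is admissible and every vertex has index 1.*

*(iii) In case (ii), $Q_E$ and $Q_N$ are multilinear in the corners and compatible. On every block with at least two rows and two columns, the substitution maps the solutions of the bond system birationally onto the solutions of the pair.*

### 4.2 Reversibility forces degree one

**Lemma 1.** *If a face substitution satisfies (R), then every $h_f$ is admissible.*

*Proof.* A face defines four Möbius maps between opposite edges: $u\mapsto U$ at fixed $v$, $U\mapsto u$ at fixed $V$, $v\mapsto V$ at fixed $u$, and $V\mapsto v$ at fixed $U$. Call a constant value *rigid* for such a map if its image does not depend on the fixed variable.

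For the $F$-list there are no rigid values. Indeed, a rigid value and its image would satisfy (3) for all $v$. They would then be a common zero of the bilinear forms $uU$, $u+U$, $1$, and there is none.

For (1), each of the four maps has exactly two rigid values, namely $0$ and one other finite value. The image of $0$ is $\infty$, which is not rigid. So, in all six systems, at most one value is rigid for one face and has an image that is rigid for the next face.

Let $f$ and $f'$ be the faces carrying $H_{11}$ and $H_{112}$. Let $y$ be their common edge, and $v,v'$ their left edges. Let $L$ be the field of the block $H,H_1,H_2,H_{12}$. It contains the independent variables $v,v'$, and $y$ is transcendental over it. Write $H_{11}=h_f(v,y)$ and $H_{112}=h_{f'}(v',y)$. By (R),
$$h_{f'}(v',y)=G\big(h_f(v,y)\big)$$
for some nonconstant rational function $G$ with coefficients in $L$.

Hence every critical point of $h_f(v,\cdot)$ is a critical point of $h_{f'}(v',\cdot)$. Such a point is algebraic over both $\mathbb C(v)$ and $\mathbb C(v')$, so it is constant.

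This holds on every face: a critical point of $h$ along $v=\mathrm{const}$ has a constant top coordinate, and that constant is the bottom coordinate of a critical point on the face above. Applying this repeatedly, we find that a critical point of $h_f(v,\cdot)$ is rigid for $f'$, and that its image is rigid for the next face.

By the Riemann–Hurwitz formula, a rational function of degree at least two has at least two distinct critical points. So $h_f$ has degree one along $v=\mathrm{const}$. The other three parts of (R) give, in the same way, degree one along $V$, $u$, $U=\mathrm{const}$. ∎

### 4.3 Going round a vertex

Put $L=\mathbb C(y_1,\dots,y_4)$ and $L_0=\mathbb C(H^{(1)},\dots,H^{(4)})$. One $y_i$ and any three of the $H^{(j)}$ generate $L$. Therefore:

**(T)** Each $y_i$ is transcendental over any three of the $H^{(j)}$.

**Lemma 2.** *If $d=2$, the $H^{(j)}$ satisfy a multi-affine equation that can be solved for each of them.*

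*If $d=1$, they are independent and $L=L_0$. Each $y_i$ is then a ratio of multi-affine polynomials and depends on all four $H^{(j)}$.*

*If $d=0$, they are independent and $[L:L_0]=2$.*

*Proof.* If there is a cycle, composing the four relations (2) gives
$$(1-\alpha_1\alpha_2\alpha_3\alpha_4)\,y_1=\beta_4+\alpha_4\beta_3+\alpha_4\alpha_3\beta_2+\alpha_4\alpha_3\alpha_2\beta_1 .\tag{5}$$
Let $d=2$. If there is a second cycle, move it to $0$. Then $\beta_i=0$, each $\alpha_i$ is a Möbius function of $H^{(i)}$, and $\prod\alpha_i=1$ is the required equation. If instead $\prod\alpha_i\equiv1$, the $\alpha_i$ are constants and the $\beta_i$ are Möbius functions. The equation is then the vanishing of the right-hand side of (5).

For the other cases, take independent indeterminates $c_i$ and consider the system
$$y_{i+1}=\Phi_i(c_i)y_i .\tag{6}$$
Suppose that, in some solution, $(y_1,y_2)$ is a base point $(z_1,z_2)$. Then $\Phi_2z_2=(\Phi_4\Phi_3)^{-1}z_1$. The two sides depend on different variables, so both are constant. Continuing in this way shows that the solution is a cycle. The same holds for any other consecutive pair.

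Hence every solution of (6) that is not a cycle avoids all base points. It is then a preimage of $c$ under the map $\pi:(y_i)\mapsto(H^{(i)})$.

If $d=1$, equation (5) gives exactly one such solution, so $\pi$ is birational. Clearing denominators in (5) gives multi-affine polynomials. By (T), $y_i$ depends on all four variables.

If $d=0$, the fibre of $\pi$ over $c$ is the fixed point scheme of $\Phi_4\Phi_3\Phi_2\Phi_1$. This is not empty, so $\pi$ is dominant. Its generic fibre is then finite and reduced, and so consists of two points. ∎

### 4.4 Proof of Theorem 1

Part (i) follows from Lemmas 1 and 2.

*Sufficiency in (ii), and part (iii).* Let $d=1$ everywhere. Denote the four edges at the vertex shared by $H,H_1,H_2,H_{12}$ by $y_W,y_S,y_E,y_N$, according to the compass. Lemma 2 expresses each edge variable at each of its two ends. The agreement of these expressions reads
$$Q_E:\ \ y_E=T_1y_W,\qquad\qquad Q_N:\ \ y_N=T_2y_S .\tag{7}$$
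Each side is a Möbius function of each of its four arguments. So (7) is multilinear in the corners and can be solved for each of them. In particular (R) holds.

On a block, take as initial data the values of $H$ on the bottom row, on the left column, and on the face $(1,1)$. The first four values determine the four edges at one vertex birationally. Each further column or row adds one free edge variable, and the new initial value is a Möbius function of it.

So the initial data are birational coordinates on the solutions of the bond system. Generic data therefore extend to a solution of all the equations (7) on the block. This extension is unique, since (7) can be solved for the upper right corner. This proves (iii).

*Necessity in (ii).* By Lemmas 1 and 2, the $h_f$ are admissible and $d\le1$ everywhere. Suppose that $d=0$ at some vertex, and let $\iota$ be the nontrivial automorphism of $L$ over $L_0$. Since $L=L_0(y_i)$, it moves every $y_i$.

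Eliminate the common edge of the faces carrying $H_{11}$ and $H_{112}$. This gives $H_{112}=\Psi(H_{11})$, where $\Psi$ is a Möbius map whose entries are bilinear in the left edges of these two faces. Each of those edges is a Möbius function of $y_E$ over $\mathbb C(H_1,H_{12})$. So the ratios of the entries of $\Psi$ have degree at most two in $y_E$ over this field.

By (R), these ratios lie in $L_0$. They do not all lie in $\mathbb C(H_1,H_{12})$, because $H_1,H_{12},H_{11},H_{112}$ are independent. So one of them is a nonconstant, $\iota$-invariant function of $y_E$ of degree at most two. It follows that $\iota y_E=J(y_E)$ for a Möbius involution $J$ defined over $\mathbb C(H_1,H_{12})$.

The same argument applies in the other three directions. Thus $\iota y_i=J_i(y_i)$, where $J_i$ is defined over $\mathbb C(H^{(i-1)},H^{(i)})$.

Apply $\iota$ to $y_{i+1}=\Phi_iy_i$. The result involves only three of the $H^{(j)}$, so by (T) it is an identity of Möbius maps:
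$$J_{i+1}=\Phi_i(H^{(i)})\,J_i\,\Phi_i(H^{(i)})^{-1}.$$
This shows that $J_i$ does not depend on $H^{(i-1)}$, and that $J_{i+1}$ does not depend on $H^{(i+1)}$. Hence all the $J_i$ are constant.

So $\Phi_i(H)$ sends the two fixed points of $J_i$ to those of $J_{i+1}$ for all $H$. Consequently each pencil has two distinct base points, and their coordinates on the edge $y_i$ are the fixed points of $J_i$.

For the $F$-list, a base point has the same label on both its edges. So all four pencils have the same two labels. This gives two cycles, which contradicts $d=0$.

For Hirota's system, extend $\iota$ to $L(H_{11})$ by fixing $H_{11}$. It fixes $H_1,H_{12},H_{11},H_{112}$ and moves $y_E$. So the next vertex to the right also has $d=0$, with the same involution on $y_E$.

On the face carrying $H_{12}$, the base points at the corners $(u,v)$ and $(u,V)$ must then have the same two distinct $u$-coordinates. By Table 3 these are either $\{0,u(O)\}$ and $\{\infty,u(O)\}$, or $\{-k_1,\infty\}$ and $\{0,-k_1\}$. Both cases are impossible. ∎

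### 4.5 Seven point equations and integrability

Express two adjacent edges of the face carrying $H_{12}$ at two opposite vertices of that face, and substitute them in $h=H_{12}$. The two diagonals give two seven point equations, of the types $Q_{EN}$ and $Q_{ES}$ of [1].

The maps $F_T(p,q)$, $F_T(p,r)$, $F_T(q,r)$ are consistent around a cube for each $T=I,\dots,V$ [2, Theorem 2]. A third direction with parameter $r$ therefore provides a Bäcklund transformation, and the matrices of its Möbius maps form a Lax pair [7]. By Theorem 1(iii), both pass to every six point pair of the $F$-list. One only has to replace the edge variables by their expressions (5).

## 5 The lists, and new pairs of six point equations

### 5.1 The $F$-list

The greatest common divisor of effective divisors is the largest divisor contained in all of them.

**Theorem 2.** *A face substitution for $F_I$–$F_V$ is of quad type (respectively, of six point type) if and only if it is equivalent to $H=h_{P(m,n)}$, where*
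$$\deg\gcd\big(P,\ P_{12},\ \Delta-P_1,\ \Delta-P_2\big)\tag{8}$$
*equals 2 (respectively, 1) for all $m,n$. In particular:*

*(a) The substitutions of quad type have a fixed $P$ on the even faces and $\Delta-P$ on the odd faces. There are $6,4,3,2,1$ of them for $F_I,\dots,F_V$.*

*(b) Let $P$ be the same on all faces. Then the substitutions of quad type are $u/v$ for $F_{III}$ and $u-v$ for $F_V$. Those of six point type are $u/v$ and $(u-1)/(v-1)$ for $F_{II}$, and $u/v$ and $u-v$ for $F_{IV}$.*

*(c) Each of $F_I$–$F_{IV}$ has uncountably many inequivalent substitutions of six point type, and $F_V$ has none.*

*Proof.* By Proposition 1, the four pencils at a vertex have the four divisors in (8). The cycles correspond to their common points.

Suppose there is just one common point $s$. If all four divisors equal $2[s]$, then (4) shows that $\prod\alpha_i\equiv1$. Otherwise some $\alpha_i$ is nonconstant. So in all cases (8) is the index of the vertex, and Theorem 1 applies.

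Part (a) is immediate. Part (b) follows by computing $\gcd(P,\Delta-P)$ from Table 1.

For (c), note that $F_V$ has only one divisor $P$, so the index is always 2. In the other cases write
$$\Delta=[s]+[s']+[t]+[t'],\qquad t\ne t'.$$
Give each face a colour $\tau\in\{t,t'\}$. Put $P=[s]+[\tau]$ on even faces and $\Delta-P=[s]+[\tau]$ on odd faces.

At an even vertex the four divisors are $[s]$ plus the four colours. At an odd vertex they are $[s']$ plus the opposite colours. So the index is 1 everywhere if and only if no $2\times2$ block has a single colour. Colouring each row alternately, with an arbitrary phase for each row, gives uncountably many such colourings. ∎

The two $F_{II}$ functions in (b) are exchanged by the symmetry $(u,v)\mapsto(1-u,1-v)$. Thus (b) is exactly the list of [1] for these systems. For $F_I$ and $F_{III}$, a six point pair requires $P$ to vary. For example, $F_{III}$ has the pair given by $H=u/v$ on even faces and $H=1/u-1/v$ on odd faces.

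**• The $F_I$ system as a pair of six point equations**

Take $P=[1]+[\infty]$ on even faces and $P=[0]+[1]$ on odd faces. With $\sigma=(-1)^{m+n}$, put
$$\kappa=\frac{p^\sigma-1}{q^\sigma-1},\qquad H=\frac{u^\sigma-1}{\kappa\,(v^\sigma-1)},\qquad A=1-\kappa H,\qquad B=1-H .$$
On the edges that meet at a vertex of parity $\sigma$, use the coordinates
$$\hat u=\frac{u^\sigma-1}{p^\sigma-1},\qquad \hat v=\frac{v^\sigma-1}{q^\sigma-1}.$$
Each written in the coordinates of its own corner, the four relations on a face are
$$\hat u=H\hat v,\qquad \hat V=\kappa H\hat U,\qquad B(\hat V-1)=A(\hat u-1),\qquad \kappa B(\hat U-1)=A(\hat v-1).$$

It suffices to check these on an even face, because $F_I$ is invariant under inversion of all variables and parameters. The first is the definition of $H$, and the second follows from Table 1. Eliminating $U$ and $v$ gives $\kappa B(1-q/V)=A(1-p/u)$. This is the third relation, since $\hat u-1=(1-p/u)/(p-1)$ at an odd vertex. The fourth follows by symmetry.

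Around a vertex we therefore have the linear system
$$y_S=\kappa Hy_W,\quad \kappa_1B_1(y_E-1)=A_1(y_S-1),\quad B_2(y_N-1)=A_2(y_W-1),\quad y_E=H_{12}y_N .$$
Its solution is $y_W=Y/X$ and $y_N=Z/X$, where
$$\begin{aligned}
X&=\kappa HA_1B_2-\kappa_1H_{12}A_2B_1,\\
Y&=\kappa_1(\kappa_2-1)B_1H_2H_{12}-(\kappa_1-1)B_2,\\
Z&=\kappa(\kappa_2-1)A_1HH_2-(\kappa_1-1)A_2 .
\end{aligned}$$
On a horizontal edge, the value of $1/\hat u-1$ at the even end is $p$ times its value at the odd end. The same holds on vertical edges with $q$. So (7) becomes
$$p_1^{\sigma}\,T_1\!\left(\frac XY-1\right)=\frac{X}{H_{12}Z}-1,\qquad q_2^{\sigma}\,T_2\!\left(\frac{X}{\kappa HY}-1\right)=\frac XZ-1 .\tag{9}$$
By Theorem 1, this pair is compatible and birationally equivalent to $F_I$, for arbitrary functions $p,q$.

Put $p=1+\epsilon p'$, $q=1+\epsilon q'$ and let $\epsilon\to0$. Then $\kappa\to p'/q'$, the dependence on $\sigma$ disappears, and (9) becomes
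$$X_1H_{12}Z=XY_1,\qquad X_2Z=X\,T_2(\kappa HY).$$
Replacing $H$ by $\sqrt{q'/p'}\,H$ gives the $F_{II}$ pair of [1].

### 5.2 Hirota's system

For this system, Theorem 1 and Table 3 give the general answer. Two cases deserve an explicit statement.

**Theorem 3.** *(a) Let $(u^0,v^0)$ be any solution of (1) with finite nonzero values. Then the substitution*
$$H=\frac{u\,(v-v^0)}{v\,(u-u^0)}\tag{10}$$
*is of six point type.*

*(b) Let $k$ be constant and let $h$ be the same on all faces. Then no substitution is of quad type. Up to equivalence, those of six point type are*
$$\frac uv,\qquad \frac1u-\frac1v,\qquad \frac{u(v-c)}{v(u-c)}\ \ (c\ne0),\qquad \frac{u(v-k)}{v(u+k)} .$$

*Proof.* (a) The level curves of (10) are the lines through the point $O=(u^0,v^0)$. At each vertex, the values of the given solution form a cycle. A second cycle would have to use the other base point at all four corners. This is impossible, since $y_N$ would be both $0$ and $\infty$. The base points are simple, so the $\alpha_i$ are nonconstant and $d=1$.

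(b) For the conics, the first two rows of Table 3 force $y_N=k$, and hence $y_E=\infty$. The third row requires $y_E\in\{-k,0\}$. So there is no cycle.

Now take the lines through $O$. Suppose that a cycle uses $(0,0)$ at the corner $(u,v)$. At the two neighbouring corners it must use the image of $O$. Hence $U(O)=V(O)=0$ and $(y_W,y_S)=(u(O),v(O))$. This pair must be a base point at the corner $(U,V)$, so it equals $(0,0)$. The cycle thus consists of the images of $O$. The other three corners are treated in the same way.

So there is at most one cycle, and it exists exactly when $u=U$ and $v=V$ at $O$. These conditions read
$$(\zeta-\zeta')(\xi+\eta)=0,\qquad(\zeta+\zeta')(\xi-\eta)=0 .$$
Since $\zeta'-\zeta=k(\xi-\eta)$, either $\xi=\eta$ or $O=[-1:1:k]$. These points give the listed functions.

Finally, $O$ does not lie on all four of the lines $\xi=0$, $\eta=0$, $\zeta=0$, $\zeta'=0$. So some $\alpha_i$ is nonconstant, and $d=1$. ∎

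Of the functions in (b), only $u/v$ is used in [1] to obtain a six point pair. The last one is the reciprocal of an invariant listed there.

**• The pair associated with a solution of Hirota's system**

Put $\lambda=k_1/u^0$, $\mu=k_2/v^0$ and $\rho=1+\lambda-\mu$, so that $U^0=\rho v^0$ and $V^0=\rho u^0$. Define
$$C=\frac{1+\mu(H-1)}{\rho},\qquad D=\frac{H+\lambda(H-1)}{\rho},$$
and note that $D-C=H-1$. Subtracting the equations (1) for the two solutions gives
$$V-V^0=\rho C\,(u-u^0),\qquad H(U-U^0)=\rho D\,(v-v^0).$$
In the coordinate $y^0/(y-y^0)$ on each edge, the relations around a vertex become
$$1+y_E=H_{12}(1+y_N),\quad y_W=C_2y_N,\quad H_1y_S=D_1y_E,\quad D(1+y_W)=C(1+y_S).$$
Their solution is $y_N=Y/X$ and $y_E=H_1Z/X$, where now
$$\begin{aligned}
X&=H_1DC_2-H_{12}CD_1,\\
Y&=CD_1(H_{12}-1)-H_1(H-1),\\
Z&=DC_2(H_{12}-1)-H_{12}(H-1).
\end{aligned}$$
The pair (7) is
$$H_1ZX_1=C_{12}XY_1,\qquad YX_2=D_{12}XZ_2 .\tag{11}$$

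For $p=\tilde p^2$ and $q=\tilde q^2$, one may take
$$u^0=(\tilde p-\tilde q)(\tilde p_1-\tilde q),\qquad v^0=(\tilde p-\tilde q)(\tilde p-\tilde q_2).$$
This is the constant solution of the rescaled system in [1].

For constant $k$ and $(u^0,v^0)=(-k,k)$ we have $C=-H$ and $D=-1$. Then (11) is an autonomous pair with no parameters:
$$H_1ZX_1+H_{12}XY_1=0,\qquad YX_2+XZ_2=0,$$
where
$$X=H_1H_2-HH_{12},\quad Y=H(H_{12}-1)-H_1(H-1),\quad Z=H_2(H_{12}-1)-H_{12}(H-1).$$

## 6 Compatible pairs in general

Now let $Q_E,Q_N$ be any pair that is multilinear in the corners and solvable for each of them. On a $3\times3$ block, treat the centre $H_{12}$ as a parameter. Denote the midpoints of the sides by $a=H_1$, $b=H_{122}$, $c=H_2$, $e=H_{112}$.

**Proposition 3.** *The pair is compatible on the block if and only if its four equations can be brought to the form*
$$H_{11}=N(c,e)H,\quad H_{1122}=N(c,e)H_{22},\quad H_{22}=N'(a,b)H,\quad H_{1122}=N'(a,b)H_{11},$$
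*with commuting Möbius maps $N,N'$. Each corner value may be changed by a Möbius map with coefficients rational in the centre and the two adjacent midpoints.*

*Moreover, one can arrange that either one of $N,N'$ is the identity, or both take values in one subgroup conjugate to the translations or to the scalings.*

*Proof.* The four equations define Möbius maps $M_S(a;c,e)$, $M_N(b;c,e)$, $M_W(c;a,b)$, $M_E(e;a,b)$ along the sides of the block. Compatibility means
$$M_EM_S=M_NM_W .$$
This clearly holds in the stated form.

Conversely, fix generic constants $a_0,b_0,c_0,e_0$. Change $H$ by $M_S(a;c,e_0)$, and $H_{11}$ by $M_S(a;c_0,e_0)M_S(a;c_0,e)^{-1}$. Then $M_S=1$ when $c=c_0$ or $e=e_0$. Normalise $M_N$ in the same way.

Setting $c=c_0$, and then $e=e_0$, in the compatibility condition gives $M_E=M_W=N'(a,b)$. We may still change both lower corners by one map depending on $a$, and both upper corners by one map depending on $b$. We use this to make $N'=1$ when $a=a_0$ or $b=b_0$.

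Setting $a=a_0$, and then $b=b_0$, now gives $M_S=M_N=N(c,e)$. The remaining condition is $NN'=N'N$.

Suppose that neither map is identically 1. Each takes the value 1 and the involutions form a closed set, so their generic values are not involutions. The centraliser of such an element of $PGL_2$, over an algebraically closed field, is a group of translations or scalings. This proves the last claim. ∎

All the pairs of Theorem 1 have $N=N'=1$. As the new corner values one takes the four expressions for one edge variable of the central face. The bilinear KdV pair of [5] belongs to the case of translations.

## 7 Conclusions

For the six systems considered, a single-valued and reversible scalar version exists exactly when the face functions are admissible and their base points match round every vertex. A double match gives a quad equation, and a simple match gives a compatible six point pair. Where there is no match, the edge variables solve a quadratic equation, and resultants of such quadratics give multiquadratic six point relations of the kind mentioned in [1].

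Our classification covers substitutions supported on one face of the $\mathbb Z^2$ lattice. It does not cover larger stencils or the ten point equations on $\mathbb Z^3$. The classification of all integrable six point pairs also remains open. Proposition 3 divides that problem into a few structural cases, and the pairs found here all lie in one of them.
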